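\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TA}{Theorem~\ref{thm:branched}}
\newtheorem*{TB}{Theorem~\ref{thm:size}}
\newtheorem*{TC}{Theorem~\ref{thm:skew}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\maj}{maj}

\title[Determinants of hook lengths]{Determinants of hook lengths for all tree posets and all skew $d$-complete posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

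\begin{abstract}
Garver, Grosser, Matherne, and Morales counted the linear extensions of a mobile poset by a determinant of hook-length products. We extend their formula to $d$-complete posets joined along an arbitrarily oriented tree, and thus to every tree poset. For a tree poset with $c$ connected order ideals, the smallest such determinant, in its weighted form, has size $\sqrt{c}$ up to a factor polynomial in the number of elements. We also answer their question about skew $d$-complete posets: each one with $n$ elements has a Pfaffian formula of size $O(n)$ and a determinantal formula of size $O(n^3)$, again with hook-length products as entries.
\end{abstract}

\maketitle

\section{Introduction}

Computing the number $e(\cP)$ of linear extensions of a finite poset is $\#P$-complete \cite{BrW}, so one looks for classes of posets that have exact formulas. Garver, Grosser, Matherne, and Morales \cite{GGMM} found a determinantal formula for \emph{mobile posets}, which contains both MacMahon's determinant for ribbons and the Peterson--Proctor hook-length formula for $d$-complete posets. This paper extends their theorem to all tree posets, finds the size that such an extension must have, and treats all skew $d$-complete posets.

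\subsection{Determinants for tree posets}

A mobile poset consists of a ribbon, $d$-complete posets hanging below it, and at most one $d$-complete poset attached above it. The method of \cite{GGMM} is to reverse, or \emph{fold}, a set $F$ of cover relations so that the result $\cP_F$ is $d$-complete. Deleting $F$ leaves components that are arranged in a tree $C$, and the method gives a determinant when $C$ is a path. Among tree posets, it is shown there that this covers only the mobiles. For other trees there are alternating sums with $2^{\#F}$ terms \cite{GGMM} (see also \cite{PRVW}) and Atkinson's algorithm \cite{Atk}.

We remove the hypothesis that $C$ is a path. A \emph{branched mobile poset} (Definition~\ref{def:branched}) is formed by joining $d$-complete posets along a tree whose edges may point either way. All mobile posets and all tree posets are of this kind.

\begin{TA}
Let $\cP$ be a branched mobile poset with $n$ elements and $k$ folds. Let $A_0=\varnothing$, and let $A_1,\dots,A_s$ be the subtrees of $C$ through a fixed vertex, listed by weakly increasing size. Then
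\[
e(\cP)=(-1)^{s-k-1}\,n!\cdot\det(M_{i,j})_{0\le i,j\le s-1},\qquad
M_{i,j}:=\begin{cases}1/\prod_{x\in\cP_{i,j}}h_{\cP_{i,j}}(x)&\text{if }A_i\subseteq A_{j+1},\\0&\text{otherwise,}\end{cases}
\]
where $\cP_{i,j}$ is the part of $\cP_F$ lying over $A_{j+1}\setminus A_i$, a $d$-complete poset.
\end{TA}

For a mobile poset and an end of the path $C$, we have $s=k+1$, and this is the main theorem of \cite{GGMM}, entry for entry. There is also a major index $q$-analogue for every labeled tree poset (Corollary~\ref{cor:q}).

\subsection{The size of the determinant}

Asking for a small determinant is uninteresting if only the number $e(\cP)/n!$ has to be matched, since this number is always a sum of $O(n^2)$ hook-length products $1/j!$ of chains. The formula of \cite{GGMM} does more: its shape does not depend on the hanging posets. Hanging a poset from an element amounts to changing the weight of that element, so the formula is an identity for the rational function
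\begin{equation}\label{eq:phi}
\Phi_\cP(a):=\sum_{(x_1,\dots,x_n)}\frac1{a_{x_1}(a_{x_1}+a_{x_2})\cdots(a_{x_1}+\dots+a_{x_n})}.
\end{equation}
The sum is over the linear extensions listed from the bottom up, and $\Phi_\cP(1,\dots,1)=e(\cP)/n!$. The formulas of this paper hold in this weighted form, and we call them \emph{hook determinants} and \emph{hook Pfaffians} (Definition~\ref{def:hook}).

\begin{TB}
Let $\cP$ be a tree poset with $n$ elements and $c$ nonempty connected order ideals. The least size $\delta(\cP)$ of a hook determinant equal to $\Phi_\cP$ satisfies
\[
\sqrt{c/n}\ \le\ \delta(\cP)\ \le\ 3n^2\sqrt{c}.
\]
\end{TB}

Thus a family of tree posets has hook determinants of polynomial size exactly when it has polynomially many connected order ideals.

\subsection{Skew $d$-complete posets}

A \emph{skew $d$-complete poset} $\cP/I$ is the complement of an order filter $I$ in a $d$-complete poset $\cP$. Naruse and Okada \cite{NO} wrote $e(\cP/I)$ as a positive sum over excited diagrams, of which there can be exponentially many. It is asked in \cite[Section 6.1]{GGMM} whether mobile posets have similar positive formulas, and whether skew $d$-complete posets have determinantal ones. Park \cite{Park} answered the first question for free-standing mobiles. We answer the second.

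\begin{TC}
Let $\cP/I$ be a skew $d$-complete poset with $n$ elements, with one variable for each color of $\cP$. Then $\Phi_{\cP/I}$ is a hook Pfaffian of size $O(n)$ and a hook determinant of size $O(n^3)$. The implied constants are absolute.
\end{TC}

The matrices are explicit, so $e(\cP/I)$ can be computed in time polynomial in $\#\cP$. The cases of skew shapes and shifted skew shapes are classical \cite{LP,JP}.

\subsection*{Outline}

Section~\ref{sec:prelim} collects background. Section~\ref{sec:fold} proves Theorem~\ref{thm:branched} and its $q$-analogue, and Section~\ref{sec:size} proves Theorem~\ref{thm:size}. Section~\ref{sec:skew} proves Theorem~\ref{thm:skew}. Section~\ref{sec:final} combines the two classes of posets and discusses arbitrary posets.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weighted linear extensions}

Write $a(S):=\sum_{x\in S}a_x$. For positive weights,
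\begin{equation}\label{eq:int}
\Phi_\cP(a)=\int\prod_{x\in\cP}t_x^{a_x-1}\,dt_x,
\end{equation}
where the integral is over the order-preserving maps $t\colon\cP\to(0,1)$. Indeed, each linear extension gives a simplex, which contributes its term of \eqref{eq:phi}; see \cite{BFLR}. In particular, $\Phi$ is multiplicative on disjoint sums.

We say that a poset $\cQ$ with a maximum \emph{hangs} from $x\in\cP$ if it is attached to $\cP$ by a single cover relation, in which $x$ covers the maximum of $\cQ$. Restricting all coordinates of $\cQ$ to $(0,t)$ multiplies its integral by $t^{a(\cQ)}$. The function $\Phi$ of the combined poset is therefore
\begin{equation}\label{eq:hang}
\Phi_\cQ(a)\cdot\Phi_\cP(a)\big|_{a_x\mapsto a_x+a(\cQ)}.
\end{equation}

\subsection{$d$-complete posets}

See \cite{Pro1,NO} for the definition. The class contains rooted trees, Young diagrams, and shifted Young diagrams, each with its root or corner on top. It is closed under disjoint sums and under passing to filters. A connected $d$-complete poset has a maximum, and its \emph{top tree} consists of the elements $x$ such that $\{y\mid y\ge x\}$ is a chain. We use the following facts about a connected $d$-complete poset $\cP$.

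\begin{enumerate}
\item[(D1)] (\cite{Pro2,Ste}; see \cite[Section 2]{NO}.) The elements of $\cP$ are canonically colored by the vertices of the top tree, each vertex having its own color. The two elements of a cover relation have adjacent colors, and elements with equal or adjacent colors are comparable. For a filter $K$ with $d_i(K)$ elements of color $i$, put
\[
\mu_K(i):=\varepsilon_i-2d_i(K)+\sum_{j\text{ adjacent to }i}d_j(K),
\]
where $\varepsilon_i$ is $1$ for the color of the maximum and $0$ otherwise. If $x$ has color $i$ and $K=\{y\mid y>x\}$, then $\mu_K(i)=1$. (This is the $\lambda$-minuscule property.) The color classes of a Young diagram are its diagonals. The same holds for a shifted diagram, except that two colors alternate on the main diagonal.

\item[(D2)] (\cite[Section 4]{Pro1}, \cite[Section 3]{Ste}.) The \emph{acyclic} elements are those that are alone in their color. Hanging a connected $d$-complete poset from an acyclic element gives a $d$-complete poset, called a \emph{slant sum}. Its color classes are those of the two summands.

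\item[(D3)] (\cite[Sections 4 and 5]{Pro1}.) The poset $\cP$ is an iterated slant sum of one-element posets and of $d$-complete posets whose top tree is \emph{Y-shaped}: a nonempty chain whose lowest element covers the tops of two further chains.

\item[(D4)] (Peterson--Proctor; take the leading term in \cite[Theorem 1.1]{NO}.) If $a$ is constant on color classes, then $\Phi_\cP(a)=1/\prod_{x\in\cP}h_\cP(x;a)$. Here $h_\cP(x;a)$ is a linear form whose value at $(1,\dots,1)$ is the hook length $h_\cP(x)$. In a rooted tree, $h_\cP(x;a)=a(\{y\mid y\le x\})$.
\end{enumerate}

\begin{definition}\label{def:hook}
In a formula for a poset with $n$ elements, a \emph{hook product} is a function $\Phi_\cQ(b)=1/\prod_{x}h_\cQ(x;b)$, where $\cQ$ is $d$-complete with at most $n$ elements, and the weights $b$ are nonempty sums of variables, constant on the color classes of $\cQ$. The empty poset gives $1$. A \emph{hook determinant} or \emph{hook Pfaffian} of size $N$ is the determinant or Pfaffian of an $N\times N$ matrix whose nonzero entries are hook products up to sign.
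\end{definition}

Block diagonal matrices show that hook Pfaffians can be multiplied, with sizes adding. A hook determinant of size $N$ is a hook Pfaffian of size $2N$. An overall sign can always be absorbed in the matrix.

\subsection{Networks}

A \emph{network} has vertices $0,\dots,N$ and edge weights $w_{i,j}$ for $i<j$, with weight $0$ for an absent edge. Its \emph{value} is the sum, over all paths from $0$ to $N$, of the product of the edge weights.

\begin{lemma}[see Valiant \cite{Val}]\label{lem:net}
The value of a network is the determinant of the $N\times N$ matrix whose $(i,j)$ entry, for $0\le i,j<N$, is $w_{i,j+1}$ if $j\ge i$, is $-1$ if $j=i-1$, and is $0$ otherwise.
\end{lemma}

\begin{proof}
The value is the $(0,N)$ entry of $(1-W)^{-1}$, where $W=(w_{i,j})$. Apply Cramer's rule.
\end{proof}

\begin{theorem}[Mahajan--Subramanya--Vinay \cite{MSV}]\label{thm:msv}
The Pfaffian of a skew-symmetric matrix of size $N$ is the value of an explicit network with $O(N^3)$ vertices, in which each edge has weight $\pm1$ or $\pm$ an entry of the matrix.
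\end{theorem}

\section{Inclusion-exclusion on an arbitrary component tree}\label{sec:fold}

\subsection{Determinant formula}

We start from the setting of \cite{GGMM}. Let $\cP$ be a connected poset, and let $F$ be a set of $k$ bridges of its Hasse diagram, called \emph{folds}. Reversing them gives the Hasse diagram of a poset $\cP_F$. The \emph{component tree} $C$ has as vertices the $k+1$ components left by deleting $F$, and as edges the folds. We identify a subtree with its nonempty vertex set. For a set $U$ of vertices of $C$, let $\cP[U]$ and $\cP_F[U]$ be the posets given by restricting the two Hasse diagrams to the components in $U$.

The next lemma is a form of the antipode relation for rooted trees \cite{CK}.

\begin{lemma}\label{lem:antipode}
Let $B$ be a subtree of $C$ and $o\in B$. With $A$ ranging over $\varnothing$ and the subtrees of $B$ containing $o$,
\[
\sum_A(-1)^{\#A}\,\Phi_{\cP[A]}\,\Phi_{\cP_F[B\setminus A]}=0
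\qquad\text{and}\qquad
\sum_A(-1)^{\#A}\,\Phi_{\cP_F[A]}\,\Phi_{\cP[B\setminus A]}=0.
\]
\end{lemma}

\begin{proof}
For indeterminates $\chi_f$ indexed by the edges of $B$, we claim that
\begin{equation}\label{eq:poly}
\sum_{A\ne\varnothing}\ \prod_{f\subseteq A}(-\chi_f)\prod_{f\subseteq B\setminus A}(1-\chi_f)=\prod_{f\subseteq B}(1-\chi_f).
\end{equation}
The left side factors over the edges $g$ at $o$. Let $\pi_g$ be the product of $1-\chi_f$ over the edges of the subtree beyond $g$. Omitting that subtree from $A$ contributes $\pi_g$. By induction, the other choices contribute $-\chi_g\pi_g$ in total. So the factor is $(1-\chi_g)\pi_g$, which proves the claim.

For a fold $f=(x\lessdot_\cP y)$, let $\chi_f$ be the indicator of $t_x<t_y$. Almost everywhere, $1-\chi_f$ is the indicator of the reversed relation. Integrate \eqref{eq:poly} against $\prod t_x^{a_x-1}$ over the maps that preserve order on each component in $B$. Since a subtree $A$ has $\#A-1$ edges, we get the first identity. Exchanging $\cP$ and $\cP_F$ gives the second.
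\end{proof}

Fix a vertex $o$ of $C$. Let $A_0=\varnothing$, and let $A_1,\dots,A_s=C$ be the subtrees containing $o$, listed by weakly increasing size. Put $W_{i,j}:=\Phi_{\cP_F[A_j\setminus A_i]}$ if $A_i\subseteq A_j$, and $W_{i,j}:=0$ otherwise.

\begin{lemma}\label{lem:det}
We have $\Phi_\cP=(-1)^{s-k-1}\det(W_{i,j+1})_{0\le i,j\le s-1}$.
\end{lemma}

\begin{proof}
The matrix $W$ is upper unitriangular. By Lemma~\ref{lem:antipode}, the row vector with entries $(-1)^{\#A_i}\Phi_{\cP[A_i]}$ times $W$ is $(1,0,\dots,0)$. Hence $(-1)^{k+1}\Phi_\cP=(W^{-1})_{0,s}=(-1)^s\det(W_{i,j+1})$.
\end{proof}

\subsection{Branched mobile posets}

\begin{definition}\label{def:branched}
Take disjoint connected $d$-complete posets $\cQ_v$ indexed by the vertices of a rooted tree. For each vertex $v$ with parent $u$, add a cover relation, in either direction, between the maximum of $\cQ_v$ and an acyclic element of $\cQ_u$. The result is a \emph{branched mobile poset}. Its folds are the added relations in which the maximum of $\cQ_v$ is the larger element.
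\end{definition}

Taking every $\cQ_v$ to be a single element gives all tree posets, with any choice of root. To get a mobile poset with the folds of \cite{GGMM}, regard each element of the ribbon as a one-element poset. The root is the poset attached above the ribbon if there is one, and the last element of the ribbon otherwise.

\begin{theorem}\label{thm:branched}
Let $\cP$ be a branched mobile poset with $n$ elements and $k$ folds. For $A_i\subseteq A_{j+1}$, the poset $\cP_{i,j}:=\cP_F[A_{j+1}\setminus A_i]$ is $d$-complete, and
\[
e(\cP)=(-1)^{s-k-1}\,n!\cdot\det(M_{i,j})_{0\le i,j\le s-1},\qquad
M_{i,j}:=\begin{cases}1/\prod_{x\in\cP_{i,j}}h_{\cP_{i,j}}(x)&\text{if }A_i\subseteq A_{j+1},\\0&\text{otherwise.}\end{cases}
\]
For weights $a$ constant on the color classes of each $\cQ_v$, the same formula with $h_{\cP_{i,j}}(x;a)$ gives $n!\,\Phi_\cP(a)$.
\end{theorem}

\begin{proof}
Each connected component of $\cP_{i,j}$ consists of the posets $\cQ_v$ for $v$ in a subtree of the indexing tree. All but the topmost of them hang from an acyclic element of their parent, so the component is $d$-complete by (D2). Now apply (D4) to the entries in Lemma~\ref{lem:det}.
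\end{proof}

\begin{example}
Let $\cP$ have the cover relations $z\lessdot b_1,b_2,b_3,b_4$ and $p\lessdot b_1$. It is not a mobile, because an element of a mobile tree poset has at most three upper covers. Root it at $b_4$, so that $k=3$, and take $o=\{p,b_1\}$. Then $s=5$ and
\[
e(\cP)=-6!\cdot\det\begin{pmatrix}
\frac12&\frac1{2\cdot3\cdot4}&\frac1{2\cdot4\cdot5}&\frac1{2\cdot4\cdot5}&\frac1{2\cdot5\cdot6}\\[4pt]
1&\frac12&\frac1{2\cdot3}&\frac1{2\cdot3}&\frac1{3\cdot4}\\[4pt]
0&1&1&1&1\\0&0&1&0&1\\0&0&0&1&1\end{pmatrix}=84.
\]
This agrees with the direct count $3!\,(2+3+4+5)$.
\end{example}

\subsection{$q$-analogue by major index}

For a bijection $\omega\colon\cP\to[n]$, let $e_q^{\maj}(\cP,\omega)$ be the generating function for the major index of the linear extensions, read as words in the labels. For a labeled rooted forest $\cQ$, let $\maj(\cQ,\omega)$ be the sum of $h_\cQ(x)$ over the elements $x$ whose label exceeds that of their parent.

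\begin{corollary}\label{cor:q}
For every labeled tree poset, $e_q^{\maj}(\cP,\omega)=(-1)^{s-k-1}[n]_q!\det M(q)$, where $M(q)$ is obtained from $M$ by replacing each nonzero entry by $q^{\maj(\cP_{i,j},\omega)}/\prod_x[h_{\cP_{i,j}}(x)]_q$.
\end{corollary}

\begin{proof}
The quotient $e_q^{\maj}(\cP,\omega)/[n]_q!$ is $(1-q)^n$ times the generating function of $(\cP,\omega)$-partitions \cite[Theorem 3.15.7]{EC1}. The inequality that a reversed cover relation imposes on such a partition is the exact negation of the original one. So we may sum \eqref{eq:poly} instead of integrating it, and Lemmas~\ref{lem:antipode} and~\ref{lem:det} hold for this quotient. The entries are evaluated by the Bj\"orner--Wachs formula \cite{BjW}, which says that the quotient for a labeled rooted forest $\cQ$ is $q^{\maj(\cQ,\omega)}/\prod_x[h_\cQ(x)]_q$.
\end{proof}

\section{The smallest hook determinant of a tree poset}\label{sec:size}

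\subsection{Lower bound}

The lower bound counts poles. The denominator of $\Phi_\cP$ is known from \cite{BFLR}; we give a direct argument for the part we need.

\begin{proposition}\label{prop:lower}
Let $\cP$ be any poset with $n$ elements and $c$ nonempty connected order ideals, with one variable per element. If $\Phi_\cP$ is a hook determinant of size $N$, then $nN^2\ge c$.
\end{proposition}

\begin{proof}
Let $J$ be a nonempty connected order ideal. Put $a^*_x=1$ for $x\notin J$. For $x\in J$, let $a^*_x$ be the number of upper covers of $x$ in $J$ minus the number of lower covers of $x$. For every order ideal $J'$,
\[
a^*(J')=\#(J'\setminus J)+\#\{x\lessdot y\mid x\in J\cap J',\ y\in J\setminus J'\}.
\]
As $J$ is connected, this is positive unless $J'$ is $\varnothing$ or $J$. By \eqref{eq:phi}, the function $a(J)\Phi_\cP(a)$ is therefore regular and positive at $a^*$, although $a^*(J)=0$. So $a(J)$ divides the denominator of $\Phi_\cP$, and hence that of some entry. The $c$ forms $a(J)$ are pairwise nonproportional, and the denominator of each of the $N^2$ entries has at most $n$ linear factors.
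\end{proof}

\subsection{Upper bound}

To lower the size from $s$ to about $\sqrt s$, we split $C$ into two halves and expand from both sides. Root $C$ at $o$, and let $\Pi=(v_0,\dots,v_d)$ be a path with $v_0=o$. A \emph{branch} is a component of $C\setminus\Pi$, rooted at its vertex next to $\Pi$. A subset of a union of branches is \emph{rooted} if it meets each branch in $\varnothing$ or in a subtree containing the root of that branch.

\begin{lemma}\label{lem:balance}
One can choose $\Pi$ and divide its branches into left and right ones so that each side has at most $\theta:=\sqrt{2s}$ rooted subsets.
\end{lemma}

\begin{proof}
Let $s(v)$ count the subtrees whose vertex nearest to $o$ is $v$. Then $s(v)=\prod_u(1+s(u))$, the product being over the children of $v$. Start at $o$ with $\pi=1$, and inspect the children $u$ of the current vertex one at a time. If $\pi(1+s(u))\le\theta$, make the branch at $u$ a left branch and multiply $\pi$ by $1+s(u)$. Otherwise, make the branches at the uninspected children right branches, extend $\Pi$ to $u$, and continue from $u$. Stop when all children of the current vertex have gone to the left.

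The left side has $\pi\le\theta$ rooted subsets. If $d=0$, there are no right branches. Otherwise, let $\pi'$ be the value of $\pi$ on reaching $v_d$. Then $\pi'(1+s(v_d))>\theta$, so $\pi=\pi's(v_d)>\theta/2$. Pairs of a left and a right rooted subset correspond to subtrees containing $\Pi$, of which there are at most $s$. So the right side has fewer than $2s/\theta=\theta$ rooted subsets.
\end{proof}

\begin{proposition}\label{prop:upper}
For a branched mobile poset $\cP$ with weights as in Theorem~\ref{thm:branched}, $\Phi_\cP$ is a hook determinant of size at most $3n^2\sqrt s$.
\end{proposition}

\begin{proof}
Choose $\Pi$ as in Lemma~\ref{lem:balance}. For $i\le j$, let $\Pi_{ij}=\{v_i,\dots,v_j\}$, and let $L=L_{ij}$ and $R=R_{ij}$ be the unions of the left and of the right branches attached to it. Let $g_{ij}$ be the function $\Phi$ of the poset obtained from $\cP[\Pi_{ij}\cup L\cup R]$ by reversing the folds inside $\Pi_{ij}$.

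By \eqref{eq:int}, a fold can be replaced by its deletion minus its reversal. Doing this to the edges of $\Pi$ shows that $\Phi_\cP$ is the value of the network on $0,\dots,d+1$ in which the edge from $i$ to $j+1$ has weight $(-1)^{j-i}g_{ij}$. Do the same in the branches, working outward from $\Pi_{ij}$ and stopping at each deleted fold. This gives
\[
g_{ij}=(-1)^{\#L+\#R}\sum_{A,B}z_L(A)\,\Phi_{\cP_F[\Pi_{ij}\cup A\cup B]}\,z_R(B),
\qquad z_L(A):=(-1)^{\#(L\setminus A)}\Phi_{\cP[L\setminus A]},
\]
where $A\subseteq L$ and $B\subseteq R$ are rooted, and $z_R$ is defined like $z_L$.

We have $z_L(L)=1$. For $A\ne L$, multiply together the second identities of Lemma~\ref{lem:antipode} for the components of $L\setminus A$, each rooted at its vertex nearest to $o$. The result is
\[
z_L(A)=-\sum_{A'\supsetneq A\text{ rooted}}z_L(A')\,\Phi_{\cP_F[A'\setminus A]}.
\]
So $z_L(A)$ is the sum over paths from $L$ to $A$ in the digraph on the rooted subsets of $L$ with edges $A'\to A$ of weight $-\Phi_{\cP_F[A'\setminus A]}$. Take also the corresponding digraph for $R$ with its edges reversed, and add an edge from each $A$ to each $B$ of weight $(-1)^{j-i+\#L+\#R}\Phi_{\cP_F[\Pi_{ij}\cup A\cup B]}$. We obtain a network from $L$ to $R$ with at most $2\theta$ vertices and value $(-1)^{j-i}g_{ij}$.

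Substitute these networks for the edges of the first one, of which there are at most $n^2$. The result has at most $2\theta n^2\le3n^2\sqrt s$ vertices. Its weights are signed hook products, as in the proof of Theorem~\ref{thm:branched}, so Lemma~\ref{lem:net} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:size}
For a tree poset $\cP$ with $n$ elements and $c$ nonempty connected order ideals, with one variable per element, $\sqrt{c/n}\le\delta(\cP)\le3n^2\sqrt c$.
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{prop:lower}. Root $\cP$ at any element, and let $o$ be the component containing it. The end of a fold nearer to the root is its smaller element in $\cP$. Hence each $\cP[A_i]$ with $i\ge1$ is a connected order ideal, so $s\le c$. Apply Proposition~\ref{prop:upper}.
\end{proof}

\begin{example}
If the Hasse diagram has $\ell\ge2$ leaves, then a subtree is determined by its vertices nearest to these leaves. Thus $c\le n^\ell$ and $\delta(\cP)\le3n^{2+\ell/2}$. On the other hand, one element covered by $n-1$ others has $c=2^{n-1}$. So no polynomial bound on $\delta(\cP)$ holds for all tree posets.
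\end{example}

\section{Determinant formulas for skew $d$-complete posets}\label{sec:skew}

We describe the linear extensions of a Y-shaped summand as motions of particles. Kim and Yoo \cite{KY} gave a closely related description, as shifted diagrams glued along a chain, in their proof of the hook-length formula. The structure we need is a coarse form of Proctor's classification \cite{Pro1} (see also \cite{Hag}), and we derive it from (D1).

\subsection{Particle systems}

A \emph{particle system} has finitely many \emph{species}. Each species has an interval of integer positions, an initial and a final set of occupied positions, and a weight for each \emph{move} $p-1\to p$. The system also has a list of weighted \emph{creations}. A creation places new particles in specified species, in each case on the lowest position or on the two lowest positions. A \emph{step} is a creation or a move of one particle. A \emph{schedule} is a sequence of steps that leads from the initial to the final sets, performs all creations in order, and never has two particles of one species on the same position.

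Assume that a schedule exists. Particles of one species cannot overtake, so all schedules consist of the same steps. The schedules are the linear extensions, read from the top down, of the \emph{step poset}, which is generated by three rules:
\begin{itemize}
\item the creations occur in order;
\item the steps of each particle occur in order;
\item a particle leaves a position before the next particle of its species arrives or is created there.
\end{itemize}
An initial particle that never moves can be deleted without changing the step poset, since the particles on its two sides visit no common position. In \eqref{eq:int} we view $t_x$ as the time of the step $x$, with time running from $1$ down to $0$.

Fix a species. For $p\le q$, let $\cQ_{p,q}$ be the weighted chain of moves from $p$ to $q$, and put $H_t(p,q):=t^{a(\cQ_{p,q})}\Phi_{\cQ_{p,q}}$. This is the integral over the trajectories of one particle that starts at $p$ at time $t$ and ends at $q$. Put $H_t(p,q):=0$ for $p>q$.

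\begin{lemma}\label{lem:lgv}
Fix the times of the creations. Number the particles of a species from front to back, and suppose that the $i$th starts at $p_i$ at time $t_i$ and ends at $q_i$, where $t_i=1$ for initial particles. Then the integral over the times of the moves of this species is $\det(H_{t_i}(p_i,q_j))$.
\end{lemma}

\begin{proof}
This is the argument of Karlin and McGregor \cite{KM}. The determinant is a signed integral over all families of trajectories, with the final positions permuted. If two trajectories meet, exchange their continuations after the first meeting, taking the lowest position in case of a tie. This involution preserves the measure and the weight, and reverses the sign. A family with no meeting keeps its order, because new particles start behind the existing ones. It therefore has sign $+1$ and satisfies the rules above.
\end{proof}

The next lemma is an instance of de Bruijn's formula \cite{dB}. It gives weighted forms of the classical identities in \cite{LP,JP}.

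\begin{lemma}\label{lem:pf}
Suppose that a system has $n$ steps, and that its creations, if any, all have the same weight and all place exactly two particles, in the same species and positions. Then the function $\Phi$ of its step poset is a hook Pfaffian of size at most $4n$.
\end{lemma}

\begin{proof}
Delete the initial particles that never move. Then the final number $N$ of particles is at most $2n$. Up to a fixed sign, the product of the determinants in Lemma~\ref{lem:lgv} is a single determinant whose $N$ columns are the final positions of all species. It has constant rows $B_1,\dots,B_l$ for the initial particles, and two rows $\varphi(t),\psi(t)$ for each creation time $t$. With $b$ the weight of a creation, put
\[
G_{q,q'}:=\int_0^1\big(\varphi_q(t)\psi_{q'}(t)-\varphi_{q'}(t)\psi_q(t)\big)\,t^{b-1}dt.
\]
Put $G=0$ if there are no creations. Let $\Omega$ be the $2$-form with matrix $G$. The $2$-forms $\varphi(t)\wedge\psi(t)$ commute. So integrating over the $\nu$ ordered creation times gives the coefficient of the top form $B_1\wedge\dots\wedge B_l\wedge\Omega^\nu/\nu!$, that is,
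\[
\Phi=\pm\Pf\begin{pmatrix}G&B^{T}\\-B&0\end{pmatrix}.
\]
The size is $N+l\le4n$.

The nonzero entries of $B$ come from chains. By Lemma~\ref{lem:lgv}, a nonzero $G_{q,q'}$ is $\pm\Phi$ of the step poset of two particles created together. This is a Young diagram of hook shape if their species differ, and a shifted diagram with at most two rows otherwise. In each case the weights are constant on color classes. Finally, the posets in any nonzero term of the Pfaffian together contain as many steps of each type as the system does. So entries from posets with more than $n$ elements occur in no nonzero term and can be replaced by $0$.
\end{proof}

\subsection{Y-shaped posets as particle systems}

In this subsection and the next, $\cP$ is a connected $d$-complete poset with a Y-shaped top tree and weights constant on color classes. Let $\beta$ be the color of the branching element, and let $x_1>\dots>x_m$ be the elements of color $\beta$. The other colors form three \emph{arms} $c^\alpha_1,\dots,c^\alpha_{L_\alpha}$ for $\alpha=0,1,2$, listed going away from $c_0^\alpha:=\beta$. Arm $0$ goes upward and may be empty. Call its elements in the top tree the \emph{stem}.

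\begin{lemma}\label{lem:add}
Let $K$ be a filter, and let $x$ be the largest element of color $i$ outside $K$. Then $\mu_K(i)\le1$, with equality if and only if $K\cup\{x\}$ is a filter.
\end{lemma}

\begin{proof}
All elements of $K$ with color equal or adjacent to $i$ lie above $x$. By (D1), $1-\mu_K(i)$ therefore counts the elements outside $K$ that lie above $x$ and have a color adjacent to $i$. Every upper cover of $x$ has such a color.
\end{proof}

If $K$ is a top segment of the stem, then only the color of the next element of the top tree has $\mu_K=1$. Hence every element outside the stem is at most $x_1$.

For a filter $K$, let $d^\alpha_p(K)$ count its elements of color $c^\alpha_p$, with the conventions $d^0_{L_0+1}=1$ and $d^1_{L_1+1}=d^2_{L_2+1}=0$. Define the \emph{heights} $u^\alpha_p:=d^\alpha_p-d^\alpha_{p+1}$ for $0\le p\le L_\alpha$. Then
\begin{equation}\label{eq:mu}
\mu_K(c^\alpha_p)=u^\alpha_{p-1}-u^\alpha_p\quad(p\ge1),\qquad \mu_K(\beta)=d^0_1+d^1_1+d^2_1-2d_\beta.
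\end{equation}
By Lemma~\ref{lem:add}, enlarging a filter by an element of color $c^\alpha_p$, $p\ge1$, exchanges the heights $u^\alpha_{p-1}=u^\alpha_p+1$ and $u^\alpha_p$. Enlarging it by $x_i$ raises each $u^\alpha_0$ by one, to the value
\[
\ell_\alpha(i):=i-n_\alpha(i),\qquad\text{where } n_\alpha(i):=d^\alpha_1(\{y\mid y>x_i\}).
\]
Just after $x_1$ is added, $u^1_0=u^2_0=1$ and all other heights are $0$. So the heights of any filter containing $x_1$ are nonnegative.

\begin{lemma}\label{lem:cut}
For $1\le i<m$, exactly one arm has $\ell_\alpha(i+1)=\ell_\alpha(i)+1$, and the other two have $\ell_\alpha(i+1)=\ell_\alpha(i)$.
\end{lemma}

\begin{proof}
By (D1), exactly two elements of adjacent colors lie between consecutive elements of one color. It suffices to show that the two between $x_i$ and $x_{i+1}$ belong to different arms. If not, then for $p=1$ there are two consecutive elements of color $c^\alpha_p$ with none of color $c^\alpha_{p-1}$ between them. Between any such pair lie two elements of color $c^\alpha_{p+1}$, and these have the same property for $p+1$. This is impossible at the end of the arm.
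\end{proof}

We call $i$ a \emph{cut} of the arm in which $\ell_\alpha$ increases. The cuts of an arm divide $[m]$ into \emph{blocks}, the intervals on which $\ell_\alpha$ is constant. Since $\ell_0(1)=0$ and $\ell_0(2)\ge1$, the first block of arm $0$ is $\{1\}$.

To every other block we attach a species $(\alpha,\ell)$, where $\ell\ge1$ is the value of $\ell_\alpha$ on the block. Its positions are $0,\dots,L_\alpha$, and its move $p-1\to p$ has the weight of the color $c^\alpha_p$. The creation $x_i$ has the weight of $\beta$, and places a particle at position $0$ in each species whose block contains $i$. In the \emph{configuration} of a filter $K$, the species $(\alpha,\ell)$ occupies the positions $p$ with $u^\alpha_p(K)\ge\ell$.

\begin{proposition}\label{prop:particles}
Let $I$ be a filter containing the stem. Consider the system leading from the configuration of $I$ to that of $\cP$, with the creations $x_i\notin I$. Its schedules correspond step by step to the linear extensions of $\cP/I$, read from the top down. In particular, every configuration along a schedule is that of a filter, and $\Phi_{\cP/I}$ is the function $\Phi$ of the step poset.
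\end{proposition}

\begin{proof}
We have seen that adding an element to a filter performs a legal step with the same weight. Conversely, suppose that a schedule has reached the filter $K$. We show that its next step adds an element to $K$. If $K$ is the stem, the only possible step is $x_1$, so assume $x_1\in K$.

Suppose that the step is a move $p-1\to p$ in the species $(\alpha,\ell)$, so that $u^\alpha_{p-1}\ge\ell>u^\alpha_p$. The number of particles of arm $\alpha$ on positions at least $p$ is $d^\alpha_p-d^\alpha_{L_\alpha+1}$. This number increases at this step and never decreases, so $\cP\setminus K$ has an element of color $c^\alpha_p$. By Lemma~\ref{lem:add} and \eqref{eq:mu}, $u^\alpha_{p-1}=\ell=u^\alpha_p+1$, and the largest such element can be added to $K$. Adding it performs the given move.

Suppose that the step is the creation $x_i$. The required positions are vacant, so $u^\alpha_0(K)\le\ell_\alpha(i)-1$, that is, $d^\alpha_1(K)\ge n_\alpha(i)$, for each $\alpha$. By \eqref{eq:mu} and (D1), $\mu_K(\beta)\ge1$. So $x_i$ can be added to $K$.
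\end{proof}

\subsection{The four patterns of cuts}

\begin{lemma}\label{lem:nest}
Let $\ell\ge1$. If a particle of the species $(\alpha,\ell+1)$ ends at $q$, then the final set of $(\alpha,\ell)$ contains $0,\dots,q$. In particular, the block sizes of the species of one arm weakly decrease.
\end{lemma}

\begin{proof}
Take $I$ to be the stem. There is a schedule in which $(\alpha,\ell)$ completes its moves right after its last creation, and thus before $(\alpha,\ell+1)$ has any particles. The given particle later visits $0,\dots,q$. At each moment the configuration is that of a filter, so every position occupied by $(\alpha,\ell+1)$ is also occupied by $(\alpha,\ell)$.
\end{proof}

\begin{lemma}\label{lem:patterns}
If $m\ge7$, then, up to exchanging arms $1$ and $2$, the cuts follow one of the patterns below. The last column defines an integer $r$.
\[
\begin{array}{c|lll|c}
&\text{arm }0&\text{arm }1&\text{arm }2&r\\\hline
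\text{(i)}&1,2,3,\dots&\text{none}&\text{none}&1\\
\text{(ii)}&1&2,3,4,\dots&\text{none}&2\\
\text{(iii)}&1,3,5,\dots&2,4,6,\dots&\text{none}&3\\
\text{(iv)}&1&2,4,6,\dots&3,5,7,\dots&3
\end{array}
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nest}, once an arm has had a species with a block of size $b$, any $b$ consecutive later cuts include one of that arm. So after a block of size $1$ the arm has all later cuts, and two arms that have each had a block of size $2$ must alternate.

Cut $1$ belongs to arm $0$. If cut $2$ does too, we get (i). Otherwise we may assume that cut $2$ belongs to arm $1$. If cut $3$ belongs to arm $1$ or to arm $0$, we get (ii) or (iii). Suppose that it belongs to arm $2$. Then cut $4$ belongs to arm $1$. If cut $5$ did not belong to arm $2$, then cut $6$ would. But cut $6$ would also belong to arm $1$, whether or not cut $5$ did. So cut $5$ belongs to arm $2$, and we get (iv).
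\end{proof}

For $m\ge7$, call a species \emph{early} if its block lies in $[r]$, \emph{long} if its block contains $[2,m]$, and \emph{short} otherwise. There are at most two early species, each with at most three particles. The creations $x_1,\dots,x_r$ place at most three particles in total in long species.

In (i) and (ii) there are two long species. The short species have consecutive blocks of size one, so by Lemma~\ref{lem:nest} their particles never move, and we may ignore them.

In (iii) and (iv) there is one long species. The short blocks are the pairs $\{i,i+1\}$ for $3\le i<m$, and $\{m\}$. Since $m\ge7$, each pair is next to another pair in its arm, so its final set is $\{0,1\}$ by Lemma~\ref{lem:nest}. It therefore makes a single move $y_i$, which lies between $x_i$ and $x_{i+1}$. By the same lemma, the species of $\{m\}$ makes at most one move $y_m$. So the short species only contribute the steps $y_i$ in the chain
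\begin{equation}\label{eq:chain}
x_3>y_3>x_4>y_4>\dots>y_{m-1}>x_m\ (>y_m),
\end{equation}
and the weights of the $y_i$ alternate between two values.

\subsection{Determinant and Pfaffian formulas}

\begin{proposition}\label{prop:Y}
Let $\cP$ be a connected $d$-complete poset with a Y-shaped top tree and weights constant on color classes. If $\cP/I$ has $n\ge1$ elements, then $\Phi_{\cP/I}$ is a hook Pfaffian of size $O(n)$.
\end{proposition}

\begin{proof}
A signed sum of $T$ hook products is a hook determinant of size $O(\sqrt T)$. To see this, put the terms on edges between two layers of $\lceil\sqrt T\,\rceil$ vertices, join a source and a sink to the layers by edges of weight $1$, and apply Lemma~\ref{lem:net}.

If $I$ does not contain the stem, then $\cP/I$ is obtained by placing a chain on top of $\{y\mid y\le x_1\}$. This happens only in Cases 1 and 2 below. When $I$ is the stem, every term constructed there has maximum $x_1$ and the same total weight, so by \eqref{eq:hang} we can place that chain on top of each term. We may therefore assume that $I$ contains the stem, and use Proposition~\ref{prop:particles}.

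\smallskip\noindent\emph{Case 1: $m\le6$.} Fix the creation times and expand all the determinants of Lemma~\ref{lem:lgv}. This gives a bounded number of terms. A factor $H_{t}(p,q)$ is the integral for a chain, which hangs from the creation of its particle, or is isolated if the particle is initial. After integrating over the creation times, each nonzero term is $\pm\Phi$ of a rooted forest with $n$ elements.

\smallskip\noindent\emph{Case 2: $m\ge7$ and $x_r\notin I$.} Fix the creation times, and expand the determinants of the early species completely. In the determinants of the long species, use Laplace expansion along the rows of the particles belonging to $x_1,\dots,x_r$, whether or not these particles are initial. There are at most three such rows, so we get $O(m^3)$ terms. As in Case 1, the expanded factors give a rooted forest containing $x_r$.

Apply Lemma~\ref{lem:lgv} in reverse to the remaining minors. They describe the long particles created by $x_{r+1},\dots,x_m$, moving to the remaining final positions. In (i) and (ii), these steps form a Young diagram with diagonal $x_{r+1},\dots,x_m$, whose Frobenius coordinates are the final positions in the two species. In (iii) and (iv), together with the $y_i$, they form a shifted diagram with diagonal $y_3,y_4,\dots$. Its rows consist of $y_{i-1}$, $x_i$, and the moves of the long particle created by $x_i$, with a last row $\{y_m\}$ if that move exists.

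In both cases the diagram hangs from $x_r$, and its weights are constant on its color classes. By (D2) and (D4), each nonzero term is a signed hook product. The last $m-3$ particles of a long species end on distinct positions, so $n\ge\binom{m-3}2$. The size is therefore $O(m^{3/2})=O(n)$.

\smallskip\noindent\emph{Case 3: $m\ge7$ and $x_r\in I$.} The early species take part in no remaining creation. They form a separate system, to which Lemma~\ref{lem:pf} applies. In (i) and (ii), that lemma also applies to the two long species.

In (iii) and (iv), the steps of \eqref{eq:chain} that remain form a final segment of that chain. We encode this segment differently. Discard the short species and give the long species two more positions, $-2$ and $-1$. If the segment begins with some $x_i$, put an initial particle at $-1$. Then regard
\begin{itemize}
\item each remaining $x_i$ as a move $-1\to0$;
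\item the first, third, fifth, \dots\ remaining $y_i$ as creations of two particles at $-1$ and $-2$;
\item the other remaining $y_i$ as moves $-2\to-1$.
\end{itemize}
Add to the final set any particles that the segment leaves at $-1$ or $-2$. The occupancy of these two positions forces the steps of the segment to occur in the order \eqref{eq:chain}, and $x_i$ requires position $0$ to be vacant, as before. So the step poset is unchanged. Since the weights of the $y_i$ alternate, steps of the same type have the same weight. Lemma~\ref{lem:pf} now applies, and we multiply the two Pfaffians.
\end{proof}

\begin{theorem}\label{thm:skew}
Let $\cP/I$ be a skew $d$-complete poset with $n$ elements, with one variable for each color of $\cP$. Then $\Phi_{\cP/I}$ is a hook Pfaffian of size $O(n)$ and a hook determinant of size $O(n^3)$.
\end{theorem}

\begin{proof}
Decompose the components of $\cP$ into summands $\cP_j$ as in (D3). For $x\in\cP_j$, let $a'_x$ be $a_x$ plus the total weight of everything hanging from $x$ in this decomposition. Only the weights of acyclic elements change, so $a'$ is constant on the color classes of $\cP_j$. If $x\in I$, the edges by which posets hang from $x$ disappear in $\cP/I$. If $x\notin I$, these posets lie entirely in $\cP/I$. Repeated use of \eqref{eq:hang} therefore gives
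\[
\Phi_{\cP/I}(a)=\prod_j\Phi_{\cP_j\setminus I}(a').
\]
Omit the factors with $\cP_j\subseteq I$. Each other factor is a hook Pfaffian of size $O(\#(\cP_j\setminus I))$. This is clear for a one-element summand, and is Proposition~\ref{prop:Y} otherwise. So the product is a hook Pfaffian of size $O(n)$. Theorem~\ref{thm:msv} and Lemma~\ref{lem:net} turn it into a hook determinant of size $O(n^3)$.
\end{proof}

\begin{remark}
Setting all variables to $1$ gives formulas for $e(\cP/I)/n!$ with ordinary hook lengths. Indeed, a poset $\cQ$ that occurs in a nonzero term for $\cP_j$ carries each color of $\cP_j$ at most as often as $\cP_j$ does. So an element of $\cQ$ with weight $a'_x>1$ is acyclic in $\cQ$. By \eqref{eq:hang} and (D2), this weight can be replaced by $a'_x-1$ single elements hanging from it.
\end{remark}

\section{Final remarks}\label{sec:final}

\subsection{Folding to a skew $d$-complete poset}

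The two constructions combine to treat a class that contains all branched mobile posets and all connected skew $d$-complete posets.

\begin{corollary}
In the setting of Lemma~\ref{lem:det}, suppose that $\cP_F$ is skew $d$-complete with $n$ elements, and that the weights are constant on its colors. Then $\Phi_\cP$ is a hook determinant of size $O(s^2n^3)$.
\end{corollary}

\begin{proof}
Since folds are bridges, each component of each $\cP_F[U]$ is convex in $\cP_F$. It is thus a difference of two filters of a $d$-complete poset, and so is skew $d$-complete. By Theorems~\ref{thm:skew} and~\ref{thm:msv}, each $W_{i,j}$ is the value of a network with $O(n^3)$ vertices and signed hook products as weights. Substitute these into the network on $0,\dots,s$ with weights $-W_{i,j}$, whose value is $(W^{-1})_{0,s}=\pm\Phi_\cP$, and apply Lemma~\ref{lem:net}.
\end{proof}

\subsection{Arbitrary posets}

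The lower bound $\sqrt{c/n}$ holds for every poset. There is also a general upper bound $c^{O(\log n)}$, by a standard balancing argument (compare \cite{Hya}). For a connected order ideal $J$, we have $a(J)\Phi_J=\sum_x\Phi_{J\setminus\{x\}}$, summed over the maximal elements of $J$. Take one vertex for each connected order ideal and one for $\varnothing$. For each pair $(J,x)$, join $J$ to a largest component of $J\setminus\{x\}$, or to $\varnothing$ if there is none. Use an edge of weight $1/a(J)$, followed by recursively built networks for the other components. Those components have at most $\#J/2$ elements, so the recursion has depth $O(\log n)$. Each level multiplies the size by $O(cn^2)$, and $c\ge n$.

We do not know whether every poset has a hook determinant of size polynomial in $c$, as tree posets do. We also do not know whether the determinant in Theorem~\ref{thm:skew} can be taken of linear size, as the Pfaffian can.

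\end{document}
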